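# Rigorous bounds and large-spin series for the residual entropy of the spin-$s$ triangular Ising antiferromagnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\sigma$ be the residual entropy per spin of the spin-$s$ triangular Ising antiferromagnet, and let $q=2s+1$. We prove that $\frac13\ln(q+2/q)<\sigma\le\frac16\ln(q^2+15)$ for every $s\ge1$. For large $s$, we show that $3\sigma-\ln q$ is a convergent series in $1/q$ and determine it through fifth order. For $s=1,3/2,2$ and $5/2$, we prove that $\sigma$ exceeds $0.4352$, $0.5130$, $0.5739$ and $0.6247$, respectively. All four published thermodynamic-integration values are therefore too low, each by more than seven times its quoted error.

## 1. Introduction

Geometrical frustration can leave a magnet with exponentially many ground states. The standard example is the triangular Ising antiferromagnet, whose residual entropy per spin is $\sigma\approx0.323066$ for $s=1/2$ [1]. For higher spins the ground-state correlations depend strongly on $s$ [2–4], and no exact solution is known.

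Žukovič [5] extended Wannier's counting argument to obtain
$$\sigma\ge\tfrac13\,(1+2q^{-3})\ln q,\qquad q=2s+1,\tag{1}$$
and conjectured that this bound is a good approximation at large $s$. He also estimated $\sigma$ for $s\le5/2$ by the thermodynamic integration method (TIM). For $s=1$ he found $0.43472(4)$, whereas a later Wang–Landau calculation gave $0.435854(30)$ [6]. We know of no earlier improvement of (1) and no matching upper bound.

Here we bound $\sigma$ from both sides for every $s\ge1$ and derive its large-spin series. This proves the conjecture and gives the exact leading error of (1). We also obtain lower bounds that exceed the TIM estimates themselves. No simulation is used, and the numerical bounds require only arithmetic with $2\times2$ matrices.

## 2. Model and methods

The Hamiltonian is $\mathcal H=\sum_{\langle i,j\rangle}s_is_j$, with $s_i\in\{-s,\dots,s\}$. We put
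$$q=2s+1,\qquad t=2s,\qquad c=2s-1.$$
The values $\pm s$ are called *extreme*, and the other $c$ values *intermediate*.

The energy of an elementary triangle is affine in each spin. Its minimum $-s^2$ is attained exactly when the triangle contains both $+s$ and $-s$. Ground states are the configurations in which every triangle does so. In particular, the six neighbours of an intermediate spin alternate between $+s$ and $-s$.

Let $W_L$ count such configurations on a rhombus of $L\times L$ sites. By subadditivity,
$$\sigma=\lim_L L^{-2}\ln W_L=\inf_L L^{-2}\ln W_L.$$

### 2.1. Ground states as antichains

Project $\mathbb Z^3$ along $(1,1,1)$ onto the triangular lattice, and let $u_i$ be the image of the basis vector $e_i$. In a ground state with only extreme spins, call $v$ a *peak* if its spin equals those at all three sites $v+u_i$.

Peaks are never adjacent, and the spin at a peak can be changed freely. Conversely, giving each intermediate site $v$ the common spin of the sites $v+u_i$ turns it into a peak. Ground states therefore correspond bijectively to extreme ground states with one of $c+1=t$ marks on each peak. An equivalent identity is known for Clar covers of hexagonal systems [7].

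We use the standard height representation [8,4]. Order $\mathbb Z^3$ coordinatewise and call $x_1+x_2+x_3$ the *level* of $x$. The level modulo 3 defines the *colour* of the projected site. For a nonempty proper down-set $D$, let $h(v)$ be the highest level of $D$ over $v$. Then $h(v+u_i)-h(v)\in\{1,-2\}$, and $(-1)^hs$ is an extreme ground state.

Conversely, given an extreme ground state, assign the increment $-2$ to frustrated bonds and $1$ to the others. This recovers $h$ up to a multiple of 6. Peaks correspond to maximal points of $D$.

The *shadow* $\partial I$ of a set $I$ consists of the level-0 points comparable with, or equal to, a point of $I$. Comparable points have intersecting shadows. Let $Q_n$ be the set of level-0 points with $0\le x_1,x_2<n$, and put
$$\Xi_n=\sum_{I\text{ antichain},\ \partial I\subset Q_n}t^{|I|}.$$

**Lemma 1.** *We have $3\sigma=\lim n^{-2}\ln\Xi_n$. Periodic $L\times L$ lattices with $3\mid L$ also have limiting entropy $\sigma$.*

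*Proof.* Let $\Lambda$ be a rank-two lattice of level-0 vectors, defining a torus with $N_\Lambda$ sites. Consider the $\Lambda$-periodic down-sets that contain all levels below $-\ell$ and no point of level above $\ell$. Let $\Theta_\ell(\Lambda)$ be their total weight, with a factor $t$ for each maximal point per period.

Pack the torus with translates of $Q_n$ at spacing $n+1$. Choose an antichain for each translate, add the level-0 points outside the translates, and take the generated down-set. For a suitable $\ell=\ell(n)$ this gives
$$\liminf_{m\to\infty}\frac{\ln\Theta_\ell(m\Lambda)}{N_{m\Lambda}}\ge\frac{\ln\Xi_n}{3(n+1)^2}.\tag{2}$$
Now $\Theta_\ell$ is at most $2\ell+1$ times the number of periodic ground states, which on the $L\times L$ torus is at most $W_L$. It remains to show that $\liminf m^{-2}\ln\Xi_m\ge3\sigma$.

A triangle of side $n$ has at least $e^{\sigma n^2/2}$ ground states. Some boundary configuration therefore has at least $e^{\sigma n^2/2}q^{-3n}$ extensions. Tile the plane by reflecting this boundary configuration, and fill the tiles independently.

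At extreme sites on the tile boundaries, $h\bmod6$ is determined by spin and colour, both of which the reflections preserve. Successive extreme sites differ in height by at most 2, so their height differences are also preserved. Each reflection fixes an extreme site, and hence preserves the heights of all these sites. After normalization, $h=O(n)$ everywhere.

Keep the maximal points whose shadows lie in $Q_m$. They form an antichain counted by $\Xi_m$. Since $h=O(n)$, this antichain and its marks determine the spins in a rhombus of $3m^2-O(mn)$ sites. That rhombus contains $6m^2n^{-2}(1-O(n/m))$ tiles. Hence
$$\liminf m^{-2}\ln\Xi_m\ge3\sigma-18n^{-1}\ln q.$$
Let $n\to\infty$. ∎

### 2.2. Lower bound

Introduce two kinds of *labels*. An integer $n$ has colour $n\bmod3$ and spin $(-1)^ns$. A pair $(n,u)$, with $u$ intermediate, has colour $(n+2)\bmod3$ and spin $u$. The *faces* are the triples
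$$\{n-1,n,n+1\},\qquad\{n,n+1,(n,u)\}.$$

Fix a finite set $\mathcal K$ of faces. An *edge* is a pair of labels in a face of $\mathcal K$. We orient it $a\to b$ when the colour increases by one modulo 3. Attach a finite-dimensional Euclidean space $V_a$ to each label.

The first step is the Rayleigh principle with a matrix-product trial vector, as in [9–11].

**Lemma 2.** *Choose matrices $F_{ab}:V_b\to V_a$ for $a\to b$. Let $\xi>0$ and $\mu$ be the spectral radii of the respective maps*
$$(\mathcal NG)_a=\sum_{b:\,a\to b}F_{ab}G_bF_{ab}^T,\qquad
(\mathcal MG)_{ab}=\sum_{d:\,abd\in\mathcal K}F_{ad}G_{bd}^T\quad(b\to a).$$
*Then $e^\sigma\ge\mu^2/\xi$.*

*Proof.* A labelling of the lattice in which every triangle carries a face of $\mathcal K$ gives a ground state. Faces sharing an edge have different spins at their third labels. The spins and the labels of one triangle therefore determine the labelling.

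Let $\mathcal T$ be the transfer matrix of these labellings between cyclic rows $a_1\to\dots\to a_{3n}\to a_1$. Counting labellings with $6n$ rows gives
$$\|\mathcal T\|^{6n}\le\operatorname{tr}(\mathcal T\mathcal T^T)^{3n}\le \text{const}\cdot W_{3n}^2.$$
For $\psi(a)=\operatorname{tr}\prod_iF_{a_ia_{i+1}}$ we have $\langle\psi,\psi\rangle=\operatorname{tr}\mathcal N^{3n}=O(\xi^{3n})$. Following the zigzag between two rows gives $\langle\psi,\mathcal T\psi\rangle=\operatorname{tr}\mathcal M^{6n}$. The claim follows because $\limsup|\operatorname{tr}\mathcal M^{6n}|^{1/(6n)}=\mu$. ∎

We next remove the need to calculate $\mu$. For a family of matrices $H_{ab}=H_{ba}^T$ on the edges, define
$$\tau(H)=\sum_{\text{faces }abd}\operatorname{tr}H_{ab}H_{bd}H_{da},$$
$$\nu(H)=\max_{A_a\ge0}\Big[\frac32\sum_{\text{edges }ab}\operatorname{tr}A_aH_{ab}A_bH_{ba}-\frac12\sum_a\operatorname{tr}A_a^6\Big].\tag{3}$$
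Each face and edge is counted once, and the maximum is over positive semidefinite matrices. We also write $\Phi_a(A)=\sum_bH_{ab}A_bH_{ba}$.

**Lemma 3.** *If $\tau(H)>0$, then $\sigma\ge2\ln(3\tau(H)/\nu(H))$.*

*Proof.* Both $\tau$ and $\nu$ are continuous and positively homogeneous of degree three, and $\nu>0$ for $H\ne0$. We may thus assume that $H$ maximizes $K=3\tau/\nu$. Restricting each $V_a$ to the range of $\Phi_a(\mathbb 1)$ changes neither $\tau$ nor $\nu$, so we may also assume $\Phi_a(\mathbb 1)>0$.

A maximizer $A$ in (3) is then positive definite. Otherwise, adding $\epsilon$ times the projections onto the kernels would gain at least a constant times $\epsilon^2$ and lose only $O(\epsilon^6)$. Hence $\Phi_a(A)=2A_a^5$.

This equation has only one positive definite solution. Indeed, if two solutions satisfy $A\le\theta A'$, then $A^5\le\theta A'^5$. Operator monotonicity of the fifth root gives $A\le\theta^{1/5}A'$, so the least such $\theta$ is at most 1.

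As the maximizer is unique, $\nu$ is differentiable at $H$, and its derivative can be taken at fixed $A$. Stationarity of $K$ yields corner transfer matrix equations of the Baxter–Tsang type [12]:
$$\sum_{d:\,abd\in\mathcal K}H_{ad}H_{db}=KA_aH_{ab}A_b.\tag{4}$$

Split $\Phi_a=\Phi_a^++\Phi_a^-$ into its outgoing and incoming edges. By (4), both $KA_a\Phi_a^+$ and $K\Phi_a^-A_a$ equal $\sum H_{ab}H_{bd}H_{da}$, summed over faces with $b\to a\to d$. Thus $A_a\Phi_a^++\Phi_a^+A_a=2A_a^6$, which forces $\Phi_a^+=A_a^5$.

Take $F_{ab}=A_a^{-1}H_{ab}A_b^{-1}$. The completely positive map $\mathcal N$ fixes the positive definite family $A_a^3$, so $\xi=1$. By (4), $G_{ab}=H_{ab}A_b$ is an eigenvector of $\mathcal M$ with eigenvalue $K$. Apply Lemma 2. ∎

To make this explicit, choose positive diagonal matrices $A_n=\operatorname{diag}(a_{ni})$ for $n$ in a finite interval, matrices $E_n:V_{n+1}\to V_n$, and a number $\kappa>0$. Matrices outside the interval are zero. Put
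$$P_n=A_nE_nA_{n+1},\qquad L_n=E_{n-1}A_nE_n,$$
$$\begin{aligned}\Delta_n={}&\frac\kappa2\big(P_nP_n^T+P_{n-1}^TP_{n-1}+L_{n+1}L_{n+1}^T+L_{n-1}^TL_{n-1}\big)\\&+\frac c2\big((E_nE_n^T)^3+(E_{n-1}^TE_{n-1})^3\big)-A_n^6.\end{aligned}$$
With Frobenius norms, define
$$S=\sum_n\operatorname{tr}A_n^6,\quad Z=\sum_n\operatorname{tr}(E_n^TE_n)^3,\quad X=\sum_n\|P_n\|^2,\quad Y=\sum_n\|L_n\|^2,$$
$$R=\sum_{n,i,j}\frac{(\Delta_n)_{ij}^2}{a_{ni}^4a_{nj}^2}.$$

**Lemma 4.** *If*
$$S+cZ-3\kappa(X-Y)>R,\tag{5}$$
*then $\sigma\ge\ln\kappa$.*

*Proof.* Let $E_n=U_n\Sigma_nU_n'^T$ be a reduced singular value decomposition. Use all faces whose integer labels lie in the interval, and set
$$H_{n,n+1}=\sqrt\kappa\,A_n^{1/2}E_nA_{n+1}^{1/2},\qquad H_{n-1,n+1}=\sqrt\kappa\,A_{n-1}^{-1/2}L_nA_{n+1}^{-1/2},$$
$$H_{n,(n,u)}=A_n^{-1/2}U_n\Sigma_n^{5/2},\qquad H_{n+1,(n,u)}=A_{n+1}^{-1/2}U_n'\Sigma_n^{5/2},\qquad A_{(n,u)}=\Sigma_n.$$
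Substitution gives
$$\tau=\sqrt\kappa\,(\kappa Y+cZ),\qquad\Phi_{(n,u)}=2\Sigma_n^5,\qquad\Phi_n=2A_n^5+2A_n^{-1/2}\Delta_nA_n^{-1/2}.$$

By Lieb's theorem [13], $\operatorname{tr}\rho^{1/2}H\rho'^{1/2}H^T$ is jointly concave in $\rho,\rho'\ge0$. It is also homogeneous of degree one. Its tangent plane at $\rho_a=A_a^2$ therefore gives, for all $B_a\ge0$,
$$\sum_{ab}\operatorname{tr}B_aH_{ab}B_bH_{ba}\le\sum_a\operatorname{tr}B_a^2\Omega_a,$$
where $\Omega_a\ge0$ solves $A_a\Omega_a+\Omega_aA_a=\Phi_a$. The Young and Cauchy–Schwarz inequalities now yield
$$\nu\le\sum_a\operatorname{tr}\Omega_a^{3/2}\le\frac12\sum_a\operatorname{tr}\big(\Omega_aA_a^2+\Omega_a^2A_a^{-2}\big).$$
Here $\Omega_{(n,u)}=\Sigma_n^4$, and
$$(\Omega_n-A_n^4)_{ij}=\frac{2(\Delta_n)_{ij}}{(a_{ni}+a_{nj})\sqrt{a_{ni}a_{nj}}}.$$
The denominator is at least $2a_{ni}a_{nj}$, so
$$\nu\le S+cZ+\tfrac32\sum_n\operatorname{tr}\Delta_n+\tfrac12R.$$
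Since $\sum\operatorname{tr}\Delta_n=\kappa(X+Y)+cZ-S$, we obtain
$$3\tau/\sqrt\kappa-\nu\ge\tfrac12\big[S+cZ-3\kappa(X-Y)-R\big]>0.$$
Lemma 3 completes the proof. ∎

### 2.3. Upper bound

We compare the plane with a cylinder of circumference six. The tool is Ruozzi's theorem [14, Theorem 4.1]: if all factors of a finite binary graphical model are log-supermodular, then the partition function of any $k$-fold cover is at most the $k$th power of the original one.

**Lemma 5.** *Let $\lambda>q$, and let $x,y,w$ satisfy*
$$(\lambda+1)x+2y=2q+2,\qquad2x+(\lambda-c^2+2)y=4q,\qquad(\lambda-q)w=(\lambda-1)x.$$
*Suppose that $0<x,y<2$ and*
$$\varepsilon:=\lambda-5q-2tw-(c^2-3)(x+y)\ge0.$$
*Then $\sigma\le\frac16\ln\lambda$.*

*Proof.* Let $\eta$ be the indicator of a down-set. The weight in $\Theta_\ell$ is a product, over points $p$, of the factors
$$\mathbf 1\big[\eta(p)\ge\max_i\eta(p+e_i)\big]\;t^{\,\eta(p)-\max_i\eta(p+e_i)}.$$
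Each is log-supermodular, because its support is a sublattice, the maximum is submodular, and $t\ge1$. Hence $\Theta_\ell(m\Lambda)\le\Theta_\ell(\Lambda)^{m^2}$.

Take $\Lambda$ generated by $(4,-2,-2)$ and $(-k,2k,-k)$. Its torus has $3k$ rows of six sites. By (2) and Lemma 1, it suffices to prove $\Theta_\ell(\Lambda)=O(\lambda^{3k})$ at fixed $\ell$.

In a row, call a bond with equal extreme spins a *short bead*. Call the pair of bonds at an intermediate site a *long bead*. The six height increments sum to zero, so every row has exactly two beads. The beads and the intermediate values determine the state up to a global reversal of the extreme spins.

Beads of adjacent rows interlace. To see this, first replace the intermediate spins by extreme ones. In the strip between the rows, triangles without a frustrated horizontal bond are paired by frustrated slanted bonds. The remaining triangles must therefore alternate in orientation.

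A gap of $n$ bonds between two beads thus has exactly one bead of the next row above it. A short bead lies above one of the $n+1$ sites of the gap. A long bead, of weight $c$, is centred above one of its $n$ bonds.

Classify rows by their unordered gap lengths, in the order $40,31,22,30,21,20,11$. Listing these placements gives the transition weights
$$M=\begin{pmatrix}
2&2&1&2c&2c&0&0\\
2&4&2&4c&6c&2c^2&c^2\\
2&4&3&4c&8c&2c^2&2c^2\\
1&2&1&c&2c&0&0\\
1&3&2&2c&5c&c^2&c^2\\
0&2&1&0&2c&0&0\\
0&2&2&0&4c&0&c^2
\end{pmatrix}.$$
The positive vector $v=(2w-x,\,2-y,\,2-x,\,w,\,1,\,x,\,y)^T$ satisfies
$$\lambda v-Mv=(0,2\varepsilon,2\varepsilon,0,\varepsilon,0,0)^T\ge0.$$
Thus $M^{3k}=O(\lambda^{3k})$, as required. ∎

## 3. Results

### 3.1. Spins $1$ to $5/2$

**Theorem 1.** *The residual entropies lie in the intervals given in Table 1.*

**Table 1.** Earlier results and the present bounds.

| $s$ | 1 | 3/2 | 2 | 5/2 |
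|---|---|---|---|---|
| Lower bound (1) | 0.39333 | 0.47654 | 0.54506 | 0.60278 |
| TIM estimate [5] | 0.43472(4) | 0.51262(5) | 0.57263(6) | 0.62331(6) |
| **Present lower bound** | **0.4352** | **0.5130** | **0.5739** | **0.6247** |
| **Present upper bound** | **0.4481** | **0.5262** | **0.5873** | **0.6382** |

*Proof.* For the upper bounds, use Lemma 5 with $\lambda=14.71$, $23.5$, $33.9$ and $46$. In the first three cases, $(x,y,\varepsilon)$ rounds to
$$(0.4188,\,0.7105,\,0.007),\quad(0.3501,\,0.7116,\,0.015),\quad(0.3025,\,0.7210,\,0.004).$$
In the last case it is exactly $(4/15,\,11/15,\,0)$.

For the lower bounds, use Lemma 4 with the matrices in Table 2, extended by $A_{1-n}=A_n$ and $E_{-n}=E_n^T$. They were chosen to satisfy the stationarity equations approximately, but only (5) is needed.

**Table 2.** Exact trial data. For $A_n$ the diagonal is listed. In $E_n$, semicolons separate rows.

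| $s$ | 1 | 3/2 | 2 | 5/2 |
|---|---|---|---|---|
| $\kappa$ | 1.5454 | 1.6704 | 1.7752 | 1.8677 |
| $A_1$ | 1, .53 | 1, .545 | 1, .544 | 1, .532 |
| $A_2$ | .91, .42 | .889, .398 | .867, .369 | .84, .348 |
| $A_3$ | .735, .275 | .678, .24 | .621 | .567 |
| $A_4$ | .515 | .425 | .351 | .293 |
| $A_5$ | .3 | .21 | – | – |
| $E_0$ | .72, .094; .094, −.17 | .7, .095; .095, −.146 | .691, .085; .085, −.122 | .689, .068; .068, −.091 |
| $E_1$ | .643, .035; −.159, .164 | .595, .028; −.18, .155 | .55, .023; −.19, .153 | .505, .019; −.19, .148 |
| $E_2$ | .471, .011; −.149, .127 | .395, .008; −.138, .105 | .331; −.11 | .277; −.087 |
| $E_3$ | .287; −.084 | .205; −.055 | .149 | .11 |
| $E_4$ | .14 | .082 | – | – |

Multiplying out gives Table 3. Its last two rows verify (5), and in each case $\ln\kappa$ exceeds the stated lower bound. ∎

**Table 3.** Verification of (5), to within one unit in the last digit. For $2\times2$ matrices the entries $11,12,22$ are listed.

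| $s$ | 1 | 3/2 | 2 | 5/2 |
|---|---|---|---|---|
| $S$ | 3.54600 | 3.25425 | 3.02479 | 2.81921 |
| $Z$ | 0.35094 | 0.25551 | 0.19932 | 0.16380 |
| $X$ | 1.45324 | 1.19805 | 1.02282 | 0.88997 |
| $Y$ | 0.61276 | 0.44673 | 0.34261 | 0.26994 |
| $10^5\Delta_1$ | 37, −102, −38 | 21, −66, 19 | −152, −58, 21 | 102, −42, −87 |
| $10^5\Delta_2$ | −134, −81, 13 | 150, −59, 11 | −33, 17, 1 | 127, 12, −2 |
| $10^5\Delta_3$ | 26, −16, 3 | 4, −3, 0 | 18 | −20 |
| $10^5\Delta_4$ | −21 | 5 | 1 | −1 |
| $10^5\Delta_5$ | 0 | 0 | – | – |
| $10^5\times$ left side of (5) | 32 | 27 | 21 | 34 |
| $10^5R$ | 15 | 8 | 2 | 9 |

The lower bounds exceed the TIM values by more than 11, 7, 21 and 23 times the quoted errors, respectively. The spin-1 estimate of [6] is consistent with Theorem 1 and lies less than $0.0007$ above our lower bound.

### 3.2. General spin

**Theorem 2.** *For every $s\ge1$,*
$$\tfrac13\ln(q+2/q)<\sigma\le\tfrac16\ln(q^2+15).\tag{6}$$

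*Proof.* For the upper bound, take $\lambda=q^2+15$ in Lemma 5. With $d=4q^3+13q^2+64q+204$, we have
$$x=\frac{8q^2+26q+26}{d},\qquad y=\frac{4q^3+60q-4}{d}.$$
Both lie in $(0,1)$. Also $tw\le qx$, because $\lambda\ge q^2-q+1$. Therefore
$$d\,\varepsilon\ge q^4-15q^3+341q^2-110q+3038>0.$$

For $q=3$ the lower bound follows from Theorem 1. For $q\ge4$ we use Lemma 2 with scalar matrices. Put $\omega=c+2q^2/t^2$ and take the following weighted faces:

- the $c$ faces $\{0,1,(0,u)\}$, each with weight $b_0=1/\omega$;
- the faces $\{0,1,2\}$ and $\{-1,0,1\}$, each with weight $b_1=q/(t\omega)$;
- the $t$ other faces on each of the edges $\{1,2\}$ and $\{-1,0\}$, each with weight $b_2=1/(qt)$.

Every face has an edge belonging to no other face. Let $F$ equal the face weight on one such edge per face, and 1 elsewhere.

In the graph of $\mathcal M$, each face is a directed 3-cycle. The first-return paths to the edge $\{0,1\}$ have total weight
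$$cb_0+\frac{2b_1}{1-tb_2}=1,$$
so $\mu=1$.

For $\mathcal N$, put $\alpha=cb_0^2+2b_1^2=1/\omega$ and $g=tb_2^2$. First returns to the label 1 give $1=g/\xi^3+\alpha/(\xi^3-g)$. Thus $\xi^3=\alpha+2g-g^2/\xi^3$, and
$$e^{-3\sigma}\le\frac1\omega+\frac2{tq^2}.$$
The right side is less than $q/(q^2+2)$ exactly when
$$q^2(q^2+q-1)>(q^2+2)(q^2-q+4+2/t).$$
For $q\ge4$, the difference of the two sides is at least $2q^3-\frac{23}3q^2+2q-\frac{28}3>0$. ∎

The lower bound in (6) always improves (1), since $\ln(1+2q^{-2})>2/(q^2+2)>2q^{-3}\ln q$. The interval (6) has width less than $11/(6q^2)$.

### 3.3. Large spin

**Theorem 3.** *For all sufficiently large $q$, the quantity $3\sigma-\ln q$ is given by a convergent power series in $1/q$, and*
$$\sigma=\frac13\Big(\ln q+\frac2{q^2}+\frac6{q^3}+\frac{15}{q^4}+\frac{28}{q^5}+O(q^{-6})\Big).\tag{7}$$

*Proof of convergence.* We use a wall decomposition in the manner of Dobrushin [15]. To an antichain in $\Xi_n$, add the level-0 points outside $Q_n$ and form the generated down-set. Let $k(v)$ be its top level in the column $(x_1,x_2)=v$, and put $k^*(v)=\max\{k(v+e_1),k(v+e_2)\}$.

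The down-set condition is $k\ge k^*-1$. Equality holds exactly in the columns with no maximal point. Let $m(k)$ count these columns. Then
$$t^{-n^2}\Xi_n=\sum_kt^{-m(k)},$$
where, outside the columns of $Q_n$, the function $k$ vanishes and equality does not occur.

Summing $k(v)-\frac12k(v+e_1)-\frac12k(v+e_2)$ over $v$ gives zero. Hence
$$m=\sum_v(k-k^*)_+(v)+\frac12\sum_v|k(v+e_1)-k(v+e_2)|.$$
It follows that the oscillations of $k$ on the *cells* $\{v,v+e_1,v+e_2\}$ sum to at most $3m$.

The cells are the upward triangles of a triangulation of $\mathbb Z^2$. Group the nonconstant cells into walls, joining cells that share a vertex. The three cells around a downward triangle touch pairwise, so the gradient on each wall is separately curl-free. Thus $k$ is uniquely a sum of finitely supported functions, one for each wall.

The constraints hold wall by wall, and $m$ is additive. The walls therefore form a hard-core polymer gas with activities $t^{-m}$. A wall has at most $3m$ cells, and at most $C^m$ walls with a given $m$ contain a given cell, for an absolute constant $C$.

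The Kotecký–Preiss criterion [16] requires $\sum t^{-m(\gamma')}e^{|\gamma'|}\le|\gamma|$, with activities taken in modulus and the sum over walls $\gamma'$ touching $\gamma$. It holds for all complex $t$ of sufficiently large modulus. Consequently $n^{-2}\ln(t^{-n^2}\Xi_n)$ converges uniformly near $1/t=0$ to an analytic function. By Lemma 1 this proves convergence, and the Taylor coefficients are the limits of the finite-volume ones.

*Calculation of the coefficients.* We sum out level 0, as is done with the middle layer in work on Dedekind's problem [17]. With $z=1/q$ and $r(B)=|\partial B|-|B|$,
$$q^{-n^2}\Xi_n=\sum_B(1-z)^{|B|}z^{r(B)},$$
where $B$ runs over antichains avoiding level 0 with $\partial B\subset Q_n$.

Join two points when their shadows meet. Each component lies on one side of level 0, and components interact only through disjointness of their shadows. We enumerate those above level 0 with $r\le5$, up to translation.

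First let $B$ be a connected subset of level 1, which is itself a triangular lattice. Let $B'$ be the set of level-2 points whose three lower neighbours lie in $B$. Let $j$ count the points of $B$ below no point of $B'$.

By inclusion–exclusion, $|\partial B|$ equals $3|B|$, minus the number of adjacent pairs, plus the number of triples with a common lower neighbour. Euler's formula then gives
$$r(B)=1+|B|-|B'|-\#\text{holes}=1+j+r(B')-\#\text{holes},$$
where $r(B')$ is calculated with the shadow in level 1.

Filling the holes lowers $r$. Indeed, each new shadow point has all three upper neighbours among the added points, so there are fewer new shadow points than added points. Induction on $r$ now gives the list below. No holes occur, since a filled set has at least seven points, while the sets with $r\le4$ have at most six.

| $B'$ | Values of $r$ | Sizes of $B$ | Numbers of sets |
|---|---|---|---|
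| empty | 2, 3, 4, 5 | 1, 2, 3, 4 | 1, 3, 10, 35 |
| one point | 3, 4, 5 | 3, 4, 5 | 1, 9, 54 |
| adjacent pair | 4, 5 | 5, 6 | 3, 30 |
| triple with $r=3$ | 4, 5 | 6, 7 | 1, 12 |
| connected, with $r=4$ | 5 | 7, 8, 9, 10 | 10, 9, 3, 1 |
| two nonadjacent points | 5 | 6 | 6 |

The first row comes from the $1,3,11,44$ triangular-lattice animals of sizes 1 to 4, after removing those in the second row. In the next three rows, the shadows of $B'$ have 9, 11 and 12 neighbouring sites.

The entry 54 is $\binom92+24-6$. We add either two neighbours, or a neighbour and a site beyond it, and then remove the three trapezoids, each counted twice. The entry 30 is $3(11-1)$. The last row counts the twelve displacements of graph length two, up to sign.

If $B$ reaches above level 1, replace its top points by all their lower neighbours. This keeps the shadow and lowers $r$ by at least 2. Repeating the step ends with a connected level-1 set having $r\ge3$. So the only further component with $r\le5$ is a single level-2 point, which has $r=5$.

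The component weights on one side therefore sum to
$$z^2(1-z)+z^3\big[3(1-z)^2+(1-z)^3\big]+z^4(23-87z)+161z^5+O(z^6),$$
which is $z^2+3z^3+14z^4+80z^5+O(z^6)$.

At this order, the logarithm needs only one more Mayer term: minus one half of the weight of ordered incompatible pairs. A point, an adjacent pair and the triple with $r=3$ exclude $7+6$, $10+9$ and $12+10$ single points at levels $\pm1$, respectively. The two summands refer to the same and the opposite side. Thus
$$3\sigma-\ln q=2(z^2+3z^3+14z^4+80z^5)-13z^4(1-z)^2-2(3\cdot19+22)z^5+O(z^6),$$
which is (7). ∎

## 4. Conclusions

The conjecture of [5] holds in a sharp form: by (7), the bound (1) falls short of $\sigma$ by $\frac23q^{-2}(1+o(1))$. The lower bound in (6) reduces this error to $2q^{-3}+O(q^{-4})$, and its constant 2 cannot be increased.

For $s=1,3/2,2$ and $5/2$, the TIM estimates have errors well beyond their quoted uncertainties, although the method was accurate at $s=1/2$. Our argument does not identify the cause.

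The exact entropy remains unknown for every $s\ge1$, and the intervals in Table 1 have relative widths of 2–3%. Larger trial matrices in Lemma 4 and wider cylinders in Lemma 5 are the natural ways to narrow them.

## References

1. G. H. Wannier, Phys. Rev. 79 (1950) 357; erratum, Phys. Rev. B 7 (1973) 5017.
2. O. Nagai, S. Miyashita and T. Horiguchi, Phys. Rev. B 47 (1993) 202.
3. A. Lipowski, T. Horiguchi and D. Lipowska, Phys. Rev. Lett. 74 (1995) 3888.
4. C. Zeng and C. L. Henley, Phys. Rev. B 55 (1997) 14935.
5. M. Žukovič, Eur. Phys. J. B 86 (2013) 283; arXiv:1303.0184.
6. S. Zhu, A. P. Ramirez and S. Syzranov, *Low-temperature entropies and possible states in geometrically frustrated magnets*, arXiv:2511.02899.
7. H. Zhang and F. Zhang, *The Clar covering polynomial of hexagonal systems III*, Discrete Math. 212 (2000) 261.
8. H. W. J. Blöte and H. J. Hilhorst, J. Phys. A 15 (1982) L631.
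9. R. J. Baxter, J. Math. Phys. 9 (1968) 650.
10. E. Louidor and B. Marcus, *Improved lower bounds on capacities of symmetric 2-dimensional constraints using Rayleigh quotients*, arXiv:0903.1716.
11. Y.-B. Chan and A. Rechnitzer, *Accurate lower bounds on two-dimensional constraint capacities from corner transfer matrices*, arXiv:1210.5189.
12. R. J. Baxter and S. K. Tsang, J. Phys. A 13 (1980) 1023.
13. E. H. Lieb, Adv. Math. 11 (1973) 267.
14. N. Ruozzi, *The Bethe partition function of log-supermodular graphical models*, arXiv:1202.6035.
15. R. L. Dobrushin, Theory Probab. Appl. 17 (1972) 582.
16. R. Kotecký and D. Preiss, Commun. Math. Phys. 103 (1986) 491.
17. M. Jenssen, A. Malekshahian and J. Park, *On Dedekind's problem, a sparse version of Sperner's theorem, and antichains of a given size in the Boolean lattice*, preprint (2024).
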